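\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\begin{document}

\begin{center}
\large\bf Birational rigidity of Fano fibre spaces\\
and the coefficient ideal of a linear system
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.3cm}

\begin{quote}\small
We give a short proof of Pukhlikov's criterion for all birational
maps from a Fano-Mori fibre space to rationally connected fibre
spaces to be fibre-wise. A mobile linear system has an ideal of
coefficients on the base. Once this ideal is made principal, the
system defines a canonical pair, and one intersection number
finishes the proof. Maximal singularities are not needed.

Bibliography: 13 titles.
\end{quote}

\section*{Introduction}

{\bf 0.1. Statement of the theorem.} The ground field is
${\mathbb C}$. A {\it Fano-Mori fibre space} is a surjective
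morphism $\pi\colon V\to S$ of projective varieties, where $S$ is
non-singular, $V$ is factorial and terminal, $-K_V$ is $\pi$-ample
and
$$
\Pic V={\mathbb Z}K_V\oplus\pi^*\Pic S.
$$
Its fibres are taken scheme-theoretically and have dimension
$\dim V-\dim S\geqslant 1$ (this is implicit in \cite{P15} and
spelled out in \cite[0.2]{P23b}). A {\it rationally connected fibre
space} is a surjective morphism $\pi'\colon V'\to S'$ of projective
varieties with $\dim S'<\dim V'$, whose base and general fibre are
rationally connected. A linear system is {\it mobile} if it has no
fixed components.

Our subject is the main theorem of \cite{P15}.

{\bf Theorem 1} (Pukhlikov). {\it Let $\pi\colon V\to S$ be a
Fano-Mori fibre space with the following properties.

{\rm (i)} Each fibre $F$ is a factorial terminal Fano variety with
$\Pic F={\mathbb Z}K_F$.

{\rm (ii)} For each fibre $F$ and each $n\geqslant 1$, the pair
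$(F,\frac1nD)$ is log canonical for all $D\in|-nK_F|$, and is
canonical when $D$ is a general member of a mobile subsystem of
$|-nK_F|$.

{\rm (iii)} If $\overline C$ belongs to a mobile family of curves
sweeping out $S$, then there is no $N\geqslant 1$ for which
$$
-N(K_V\cdot\pi^{-1}(\overline C))-F
$$
is rationally equivalent to an effective cycle.

Let $\pi'\colon V'\to S'$ be a rationally connected fibre space and
$\chi\colon V\dashrightarrow V'$ a birational map. Then
$\pi'\circ\chi=\beta\circ\pi$ for a dominant rational map
$\beta\colon S\dashrightarrow S'$.}

If $S$ is a curve, then $\overline C=S$ in (iii). The choice of the
fibre $F$ in (iii) is immaterial: when $\chi$ exists, $V$ and hence
$S$ are rationally connected \cite{GHS}, so all fibres are
rationally equivalent.

In \cite{P15} the conditions (i) and (ii) are also verified for
certain double spaces and hypersurfaces. That verification is
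independent of Theorem 1, and we do not revisit it.\vspace{0.2cm}

{\bf 0.2. The standard facts used in the proof.} We use
intersection theory, Hironaka's resolution of varieties, rational
maps and ideals \cite{Hir}, and the following three facts.

(A) {\it Vanishing and base change.} If $F$ is a terminal Fano
variety with $K_F$ Cartier, then $H^i(F,-nK_F)=0$ for $i>0$,
$n\geqslant 0$ (Kawamata--Viehweg, see \cite[\S 2.5]{KM}). If $\pi$
is flat and projective and a line bundle $L$ has no higher
cohomology on the fibres $F_s$, then $\pi_*L$ is a vector bundle with
fibres $H^0(F_s,L|_{F_s})$ \cite[III.12.11]{Har}.

(B) {\it Inversion of adjunction} \cite[Theorem 5.50]{KM}. Let $X$ be
normal with $K_X$ Cartier, $H\subset X$ a normal Cartier divisor, and
$\Delta$ an effective ${\mathbb Q}$-Cartier divisor not containing
$H$. If $(H,\Delta|_H)$ is Kawamata log terminal (klt), then
$(X,H+\Delta)$ is purely log terminal near $H$. In particular, near
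$H$ the pair $(X,H+\Delta)$ is log canonical and $(X,\Delta)$ is klt.

(C) {\it Free curves} \cite[II.3, IV.1]{Kol96}. A non-singular
projective uniruled variety $X$ carries a free rational curve, that
is, a non-constant map $f\colon{\mathbb P}^1\to X$ with $f^*T_X$
globally generated. For every free curve $\deg f^*K_X\leqslant-2$,
and its deformations sweep out a dense subset of $X$.\vspace{0.2cm}

{\bf 0.3. The structure of the paper.} In \S 1 we regard the
equations of a mobile linear system as sections of a vector bundle on
$S$, resolve the ideal of their coefficients and cancel the common
factor. The new system restricts to {\it every} fibre, so (ii) shows
that it defines a canonical pair. Neither $\chi$ nor any curve
appears in this step. In \S 2 we intersect with a free curve and
obtain Theorem 1.\vspace{0.2cm}

{\bf 0.4. Historical remarks.} The plan of modifying the base,
applying inversion of adjunction and testing on rational curves is
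Pukhlikov's \cite{P05,P15}. Modification of the base goes back to
Sarkisov \cite{Sar}. We keep this plan and change the way the
modification is chosen.

In \cite[\S 1]{P15} one first proves that $\chi$ has maximal
singularities and that they do not dominate $S$. Their images are
blown up until they all become divisors, and this process is shown
to terminate. A second Noether--Fano argument and a comparison of
exceptional divisors on the various models then give the
contradiction. Towers of blow ups of this kind are used again in
\cite[\S 1]{P17} and \cite[\S 2]{P23a}.

The most economical version known to us, and the closest to ours, is
in \cite[1.2, 2.1, 2.2]{P23b}, where it is applied to Galois covers.
It relies on a separately proved resolution theorem for families of
curves, which makes the test curves avoid subsets of codimension two
in the base. The later accounts also require the new total space to
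be a Fano-Mori fibre space again. This is a hypothesis in
\cite{P23a,P23b}, and the restatement \cite[Theorem 0.2]{P17} adds
conditions on the singularities of the fibres.

All these constructions have the same purpose. The base locus of a
mobile system may contain whole fibres over a set of codimension two,
and on such fibres (ii) says nothing. So the relevant valuations, or
curves, are moved away from that set. We remove the set itself. As a
result we need no maximal singularities, no tower adapted to them, no
resolution of families of curves and no transversality. Of the new
total space we need only normality and its canonical class, so
Theorem 1 is obtained with no additional hypotheses.

The tools are not new. Resolving the coefficient ideal is an
elementary case of flattening \cite{RG}. The repeated use of (B) in
subsection 1.3 is familiar from the theory of locally stable families
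\cite[Chapter 4]{Kol23}. The effective cycle in subsection 2.2 is the
one used in \cite{P15,P23b}. Our contribution is the observation that
this choice of modification makes the rest of the machinery
unnecessary.

\section{Linear systems that restrict to every fibre}

In this section $\pi\colon V\to S$ satisfies (i) and (ii). We record
how $V$ behaves under base change (subsection 1.1), remove all fibres
from the base locus of a linear system (subsection 1.2) and prove
that the resulting pair is canonical (subsection 1.3).\vspace{0.2cm}

{\bf 1.1. Base change.} Let $h\colon T\to S$ be a morphism from a
non-singular variety. Set $V_T=V\times_ST$, with projections
$q\colon V_T\to V$ and $\pi_T\colon V_T\to T$.

{\bf Lemma 1.1.} {\it The morphism $\pi$ is flat, $V_T$ is an
irreducible normal variety, and
$$
K_{V_T}\sim q^*K_V+\pi_T^*(K_T-h^*K_S).
$$
In particular, $K_{V_T}$ is Cartier, and $K_F\sim K_V|_F$ for every
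fibre $F$.}

{\bf Proof.} Terminal singularities are Cohen--Macaulay, $S$ is
non-singular and $\pi$ is equidimensional, so $\pi$ is flat. Thus
$\pi_T$ is flat and proper with connected Cohen--Macaulay fibres, and
$V_T$ is connected and Cohen--Macaulay. The fibres are normal, so
$\pi_T$ is smooth outside a subset of codimension at least two. By
Serre's criterion $V_T$ is normal, and hence irreducible. The formula
holds where $\pi_T$ is smooth, because relative differentials commute
with base change. By normality it holds on $V_T$.
Q.E.D.\vspace{0.2cm}

{\bf 1.2. The coefficient ideal.} Fix a mobile linear system
$$
\Sigma\subset|-nK_V+\pi^*Y|,\qquad n\geqslant 1,\quad Y\in\Pic S.
$$
Given a birational morphism $\tau\colon S^+\to S$ from a non-singular
projective variety, we write $V^+=V\times_SS^+$ and denote the
projections by $\sigma\colon V^+\to V$ and $\pi_+\colon V^+\to S^+$.
By Lemma 1.1, $V^+$ is a normal variety and $\sigma$ is birational.

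{\bf Proposition 1.1.} {\it One can choose $\tau$ and an effective
divisor $Z$ on $S^+$ so that
$$
\sigma^*\Sigma=\Sigma^++\pi_+^*Z,
$$
where the base locus of the linear system $\Sigma^+$ contains no
fibre of $\pi_+$.}

{\bf Proof.} Let $g_0,\dots,g_r$ be sections of
$L={\cal O}_V(-nK_V+\pi^*Y)$ spanning $\Sigma$. By (A), $\pi_*L$ is a
vector bundle, and a local frame $e_1,\dots,e_l$ of it restricts to a
basis of $H^0(F_s,L|_{F_s})$ for every $s$ in its domain. Write
$$
g_i=\sum_j c_{ij}e_j .
$$
The functions $c_{ij}$ generate a non-zero ideal sheaf
${\mathfrak c}\subset{\cal O}_S$, independent of the frame. Choose
$\tau$ so that ${\mathfrak c}\cdot{\cal O}_{S^+}={\cal O}_{S^+}(-Z)$
for a divisor $Z$. If $z$ is a local equation of $Z$, the system
$\Sigma^+=\sigma^*\Sigma-\pi_+^*Z$ is spanned by the sections
$$
\sum_j\frac{\tau^*c_{ij}}{z}\,\sigma^*e_j,\qquad i=0,\dots,r.
$$
The functions $\tau^*c_{ij}/z$ are regular and have no common zero,
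while the $\sigma^*e_j$ are linearly independent on each fibre. So on
each fibre one of these sections is not identically zero.
Q.E.D.\vspace{0.2cm}

{\bf 1.3. Canonicity.} Let $\varphi\colon\widetilde V\to V^+$ be any
resolution of singularities, and set $p=\pi_+\circ\varphi$. For a
prime divisor $E\subset\widetilde V$ let $a_E$ be its discrepancy
over $V^+$ (zero if $E$ is not exceptional), and let
$$
m_E=\min_{D\in\Sigma^+}\ord_E\varphi^*D .
$$

{\bf Proposition 1.2.} {\it The inequality $m_E\leqslant na_E$ holds
for every $E$.}

{\bf Proof.} Suppose first that $p(E)=S^+$. Over a dense open subset
of $S^+$ the system $\Sigma^+$ coincides with $\Sigma$. So $m_E=0$
unless $E$ is exceptional, which we now assume. For a general point
$s\in S^+$, the restriction of $\Sigma^+$ to $F=\pi_+^{-1}(s)$ is a
mobile subsystem of $|-nK_F|$. Moreover, $\widetilde F=p^{-1}(s)$ is
a resolution of $F$, and by adjunction a component $E'$ of
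$E\cap\widetilde F$ is an exceptional divisor of discrepancy $a_E$
over $F$. For general $D\in\Sigma^+$ the second part of (ii) gives
$$
m_E\leqslant\ord_{E'}(\varphi^*D|_{\widetilde F})\leqslant na_E.
$$

Now suppose that $p(E)\neq S^+$. Take a non-singular point $s$ of the
variety $p(E)$, and local parameters $t_1,\dots,t_k$ on $S^+$ at $s$
such that $t_1$ vanishes on $p(E)$. Over a small neighbourhood of $s$
set $X_i=\pi_+^{-1}\{t_1=\dots=t_i=0\}$, so that
$$
X_0\supset X_1\supset\dots\supset X_k=F=\pi_+^{-1}(s),
$$
with $X_0$ open in $V^+$. By Lemma 1.1 these varieties are normal
with Cartier canonical class. Each is a Cartier divisor in the
preceding one.

By Proposition 1.1 some $D\in\Sigma^+$ does not contain $F$. Fix a
rational number $0<\lambda<\frac1n$. Since $F$ is terminal and
$(F,\frac1nD|_F)$ is log canonical by (ii), the pair
$(F,\lambda D|_F)$ is klt. Apply (B) for $i=k,\dots,1$ in turn: near
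$F$, the pair $(X_{i-1},\lambda D|_{X_{i-1}})$ is klt and
$(X_{i-1},X_i+\lambda D|_{X_{i-1}})$ is log canonical. The centre
$\varphi(E)$ meets $F$, so the case $i=1$ gives
$$
a_E-\ord_E\varphi^*X_1-\lambda\ord_E\varphi^*D\geqslant-1 .
$$
By the choice of $t_1$ we have $\ord_E\varphi^*X_1\geqslant 1$.
Hence $a_E\geqslant\lambda m_E$, and it remains to let $\lambda$ tend
to $\frac1n$. Q.E.D.

\section{Proof of Theorem 1}

We apply \S 1 to the linear system defining $\pi'\circ\chi$
(subsection 2.1) and restrict it to the fibres over a rational curve
(subsection 2.2). Subsection 2.3 notes which hypotheses were
used.\vspace{0.2cm}

{\bf 2.1. The adjoint class.} Embed $S'$ in a projective space, with
hyperplane class $H$. Let $\Sigma\subset|-nK_V+\pi^*Y|$ be the mobile
linear system defining the map $\pi'\circ\chi$. Restriction to a
general fibre shows that $n\geqslant 0$. If $n=0$, then $\Sigma$ is
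pulled back from $S$, because $\pi_*{\cal O}_V={\cal O}_S$, and this
gives the required map $\beta$. Suppose therefore that
$n\geqslant 1$. We shall contradict (iii).

Take $\tau$, $Z$ and $\Sigma^+$ from Proposition 1.1, and set
$$
B=\tau^*Y-Z,\qquad R=K_{S^+}-\tau^*K_S\geqslant 0 .
$$
Then
\begin{equation}\label{classes}
\Sigma^+\subset|-n\sigma^*K_V+\pi_+^*B|,\qquad
K_{V^+}\sim\sigma^*K_V+\pi_+^*R .
\end{equation}
Choose a projective resolution $\varphi\colon\widetilde V\to V^+$ on
which the induced map to $V'$ is regular, and let
$\psi\colon\widetilde V\to S'$ be the resulting morphism. The system
$\varphi^*\Sigma^+$ has fixed part $\sum m_EE$, and its mobile part
has class $\psi^*H$. Together with (\ref{classes}) this gives
\begin{equation}\label{adjoint}
nK_{\widetilde V}+\psi^*H\sim p^*B+A,\qquad
A=np^*R+\sum_E(na_E-m_E)E .
\end{equation}
By Proposition 1.2 the divisor $A$ is effective.\vspace{0.2cm}

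{\bf 2.2. The test curve.} A general fibre $G$ of $\psi$ is
non-singular, rationally connected and of positive dimension. By (C)
it carries a free curve $f\colon{\mathbb P}^1\to G$. The normal
bundle of $G$ is trivial, so $f$ is free on $\widetilde V$ as well.
Replace $f$ by a general deformation in $\widetilde V$. It passes
through a general point, and
$$
\deg f^*K_{\widetilde V}<0,\qquad \deg f^*\psi^*H=0,\qquad
\deg f^*A\geqslant 0 .
$$
By (\ref{adjoint}), the integer $b=\deg f^*p^*B$ is negative.

In particular, $p\circ f$ is not constant. Its image meets the open
set where $\tau$ is an isomorphism. So $\tau\circ p\circ f$ maps
${\mathbb P}^1$ onto a curve $\overline C\subset S$, with some degree
$d\geqslant 1$. As $f$ varies, these curves sweep out $S$.

Consider the variety
$$
W=V^+\times_{S^+}{\mathbb P}^1=V\times_S{\mathbb P}^1,
$$
which is irreducible by Lemma 1.1. Let $q\colon W\to V$ be the
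projection and $F_W$ a fibre of $W\to{\mathbb P}^1$. By Proposition
1.1 some member of $\Sigma^+$ does not contain the image of $W$. By
(\ref{classes}), it pulls back to an effective divisor
$$
D_W\sim-nq^*K_V+bF_W .
$$
We have $q_*W=d\,\pi^{-1}(\overline C)$, and $q_*F_W=F$ is a fibre of
$\pi$. The projection formula now gives a rational equivalence
$$
q_*D_W+(-b-1)F\sim-nd\,(K_V\cdot\pi^{-1}(\overline C))-F .
$$
The cycle on the left is effective, since $b\leqslant-1$. This
contradicts (iii) with $N=nd$. Q.E.D. for Theorem 1.\vspace{0.2cm}

{\bf 2.3. Remarks on the hypotheses.} The proof uses neither the
factoriality of the fibres nor their Picard groups. The second part
of (ii) is needed only for a general fibre.

The non-singularity of $S$ served only to make $\pi$ flat, $K_S$
Cartier and $R$ effective. The same proof therefore applies when $S$
is factorial and terminal and $\pi$ is flat. An extension to such
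bases was suggested in \cite[0.4]{P15}.

\end{document}
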